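# A positive parametrix: exact simulation of diffusions without the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact sampler for multivariate diffusions with state-dependent noise whose cost is polynomial in the dimension d. For Lipschitz, uniformly elliptic noise and bounded measurable drift, sampling m times in [0,T] takes O(m+d³T) coefficient evaluations. Short bridges take O(m) evaluations in every dimension. The best previous general sampler has cost exponential in d. Our method also covers unbounded coefficients and hypoelliptic equations of kinetic type. Two lower bounds complement these results. Dini continuity of the noise is necessary, as well as sufficient, for exact simulation at finite expected cost. Long bridges require exponentially many queries in d. The samplers rest on an explicit parametrix expansion in which every term is nonnegative.

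## 1. Introduction

Consider the diffusion
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R^d,\qquad a=\sigma\sigma^\top .$$
We want to sample $(X_{t_1},\dots,X_{t_m})$ with exactly the right law, either unconditionally or given $X_T=y_*$. The coefficients are accessible only through point evaluations, called *queries*.

### Previous results

Schauer, van der Meulen and van Zanten [1], following Delyon and Hu [2], constructed guided proposals for multivariate bridges. A hypoelliptic extension is in [3]. These proposals and their weights must be discretised, so the output is not exact.

The exact algorithms of Beskos and Roberts [4] need a transformation to constant noise and gradient drift, which generally does not exist for $d>1$. The path-space rejection method of [5] needs a tractable reference process with the same noise coefficient. Blanchet and Zhang [6] gave the first general multivariate exact sampler, but its expected running time is infinite.

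The state of the art is due to Blanchet, Jin and Liu [7]. They assume uniform ellipticity and bounded $C^1$ coefficients with bounded derivatives. For fixed $d$ they obtain the optimal expected work $O(m+T)$ for the diffusion, and work polynomial in $T$ for bridges with fixed endpoints. Their cost is exponential in $d$: the rejection constant of a single short transition contains the factor $(4/3)^{d/2}$ [7, §3.3].

### New results

A *modulus* is a continuous, concave, nondecreasing function $\varpi$ on $[0,\infty)$ that vanishes exactly at $0$. Let $\mathcal C(\varpi,\Lambda,B)$ be the class of Borel coefficients satisfying
$$I\preceq a\preceq\Lambda I,\qquad |b|\le B,\qquad \|a(s,x)-a(t,y)\|\le\varpi\big(|x-y|+|t-s|^{1/2}\big),$$
where $\|\cdot\|$ is the operator norm. As in [7], we use exact real arithmetic with uniform and Gaussian random variables. All our algorithms use $O(d^3)$ expected operations per query.

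**Theorem 1 (polynomial cost).** *Let $\varpi(\rho)=(L\rho)^\gamma$ with $0<\gamma\le1$, and put*
$$c=C_\gamma\big(\Lambda L^2d^{1+2/\gamma}+B^2d\big).$$
*For a suitable $C_\gamma$ depending only on $\gamma$, and an absolute constant $C$, the following hold on $\mathcal C(\varpi,\Lambda,B)$.*

*(a) The diffusion can be sampled exactly at any $m$ times in $[0,T]$ with at most $C(m+cT)$ expected queries.*

*(b) If $c\,(T+|y_*-x_0|^2/d)\le1$, the bridge can be sampled exactly at any $m$ times with at most $Cm\exp\big(C|y_*-x_0|^2/(dT)\big)$ expected queries.*

For typical endpoints, $|y_*-x_0|^2$ has order $dT$, so the bound in (b) is $O(m)$. On the class of [7], the constants $L$ and $B$ are polynomial in $d$, so (a) gives polynomial cost on that whole class.

**Theorem 2 (the regularity threshold).** *Fix $d$, $T>0$, $\Lambda\ge3$, $B\ge0$ and a modulus $\varpi$. An algorithm that samples $X_T$ exactly, with finitely many expected queries on every member of $\mathcal C(\varpi,\Lambda,B)$, exists if and only if*
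$$\int_0^1\varpi(\rho)\,\frac{d\rho}{\rho}<\infty .$$

For the next result, let $k\ge1$ and let $X=(X^1,\dots,X^k)$, with $X^j\in\mathbb R^d$, solve
$$dX^1=b(t,X)\,dt+\sigma(t,X)\,dW,\qquad dX^{j+1}=X^j\,dt\quad(1\le j<k)\tag{1}$$
in an open set $O\subset\mathbb R^{kd}$. The case $k=1$ is elliptic. The case $k=2$ contains kinetic Langevin equations with state-dependent noise.

Throughout, $a$ is continuous and positive definite on $E=[0,T]\times O$, and $b$ is Borel and locally bounded. We assume that from each starting point (1) has a weak solution, unique in law, that stays in $O$. Bridges are defined using the version of the transition density that is continuous in the terminal state, which we construct in §5. This density is assumed positive at the given endpoints.

**Theorem 3 (no global bounds).** *If $a$ is locally $\gamma$-Hölder on $E$, with known local bounds on the coefficients, then (1) and its bridges can be sampled exactly in almost surely finite time. The expected cost is finite if all of the following hold:*

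- *$O=\mathbb R^{kd}$;*
- *$\|a\|$, $\|a^{-1}\|$, $|b|$ and the Hölder constants of $a$ on unit balls grow at most polynomially;*
- *$\sup_{t\le T}\mathbb E|X_t|^n<\infty$ for all $n$.*

This includes the uniformly elliptic diffusions with linearly growing drift considered in [1]. Our last result shows that some restriction like the one in Theorem 1(b) is unavoidable.

**Theorem 4 (long bridges are hard).** *In dimension $d+1$, take $a=I$, $x_0=0$, $T=15000\,d$ and $y_*=Te_0$, where $e_0$ is a coordinate vector. There is a time $t_1\in(0,T)$ with the following property. Suppose an algorithm samples the bridge at time $t_1$ to total variation error $1/20$ for every smooth, time-independent, $1$-Lipschitz drift with $|b|\le1$. Then for some such drift it makes at least $(e^{d/8}-60)/3600$ expected queries.*

In this example $|y_*-x_0|^2/(dT)$ is constant, and the unconditioned process needs only $O(d^2)$ queries.

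### The idea

Let $\mathcal L$ be the space-time generator, and let $\tilde p$ be a Gaussian kernel with covariance frozen at the endpoint. The weight in [1] is $\exp\int G$, where $G=\mathcal L\tilde p/\tilde p$. The same defect $\mathcal L\tilde p$ generates Levi's parametrix series, which is randomised in [7, 8]. Its sign changes are what obstruct direct sampling.

We replace $\tilde p$ by an explicit kernel $\ell$ with the same singularity and with $\mathcal L\ell\ge0$. Both $\ell$ and $\mathcal L\ell$ are controlled by a Gaussian whose covariance is inflated by only $1+O(1/d)$. The resulting series is a positive measure on finite chains of points, and ordinary rejection sampling applies to it.

Levi functions with nonnegative kernels have a precedent in random-walk methods for boundary value problems [9]. The test-function argument in Lemma 7 is in the spirit of Bass and Perkins [10]. A cryptographic analogue of Theorem 4 for posterior sampling appears in [11].

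## 2. The general theorem

From now on $C$ denotes constants depending only on $k$, unless a subscript indicates otherwise. Put
$$D=k^2d,\qquad \lambda=1+1/D,\qquad \varepsilon=10^{-7}k^{-4}.$$
We write $\alpha=(s,x)$, $\beta=(t,y)$, $\tau=t-s>0$ and $Z_t=(t,X_t)$. Let $Mx=(0,x^1,\dots,x^{k-1})$, and let $\nabla$ be the gradient in $x^1$. The following operators act on $\alpha$:
$$Y=\partial_s+(Mx)\cdot\nabla_x,\qquad \mathcal L=Y+b\cdot\nabla+\tfrac12a:\nabla^2 .$$

When $b=0$ and $a\equiv A$, the transition law of (1) is Gaussian. Its mean is $e^{\tau M}x$ and its covariance is $Q_\tau\otimes A$, where
$$(Q_\tau)_{ij}=\frac{\tau^{i+j-1}}{(i+j-1)(i-1)!(j-1)!}.$$
Its density is
$$g_A(\alpha,\beta)=\mathrm{const}\cdot\tau^{-D/2}(\det A)^{-k/2}e^{-q_A/2},\qquad q_A=\big|(Q_\tau\otimes A)^{-1/2}(y-e^{\tau M}x)\big|^2 .$$
For $k=1$ we simply have $q_A=|A^{-1/2}(y-x)|^2/\tau$.

**Definition.** Let $c:E\to(0,\infty)$ be continuous. Let $\omega$ be a modulus that is $C^1$ on $(0,\infty)$ and satisfies
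$$d\int_0^1\omega(u)\,\frac{du}u\le\varepsilon.\tag{2}$$
For $\beta\in E$ and $\alpha\in[0,t)\times\mathbb R^{kd}$, put
$$q=q_{a(\beta)}(\alpha,\beta),\qquad r(\alpha,\beta)=c(\beta)\,\tau\Big(1+\frac q{20D}\Big).$$
The pair $(\omega,c)$ is *admissible* if $\omega(r)<1$ implies that $\alpha\in E$ and
$$\|\hat a-I\|\le\frac{\omega(r)}4,\qquad \tau|\hat b|^2\le d\,\omega(r)^2,\qquad \Big|\frac{c(\alpha)}{c(\beta)}-1\Big|\le\varepsilon,\tag{3}$$
where $\hat a=a(\beta)^{-1/2}a(\alpha)a(\beta)^{-1/2}$ and $\hat b=a(\beta)^{-1/2}b(\alpha)$.

Thus $1/c$ is a local time scale on which the coefficients vary little. By concavity, $\omega(u)/u$ is nonincreasing, so (2) gives $\omega(1)\le\varepsilon/d$.

The algorithm knows $O$, $\omega$ and $c$. It uses scalar functions $w,w',\bar w,J$ and a scalar density $f$, all defined below from $\omega$ alone. Evaluating these and sampling $f$ count as elementary operations. In the Lipschitz case $\omega$ is a multiple of $\sqrt u$; then all these functions are elementary and $f$ is sampled by scalar rejection.

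**Theorem 5.** *Let $(\omega,c)$ be admissible, and put $\alpha_0=(0,x_0)$ and $\beta_*=(T,y_*)$.*

*(a) There is an almost surely terminating exact sampler of $(X_{t_1},\dots,X_{t_m})$. Its expected number of queries is at most*
$$C\Big(m+\mathbb E\int_0^Tc(Z_t)\,dt\Big).$$
*If $c$ is constant, the number exceeds $C(m+cT+z)$ with probability at most $e^{-z}$.*

*(b) There is an almost surely terminating exact sampler of the bridge at any $m$ times. Its expected cost is finite if $\mathbb E\int_0^Tc(Z_t)\,dt<\infty$.*

*(c) Suppose $c$ is constant and $r(\alpha_0,\beta_*)\le1$, and let $q_0=q_{a(\beta_*)}(\alpha_0,\beta_*)$. Then the bridge sampler uses at most $Cme^{Cq_0/d}$ expected queries. Moreover, $C$ expected queries yield a bounded, nonnegative, unbiased estimator of the transition density $p(\alpha_0,\beta_*)$, with relative variance at most $Ce^{Cq_0/d}$.*

**Proof of Theorem 1 and of sufficiency in Theorem 2.** If $\varpi$ is not $C^1$ on $(0,\infty)$, replace it by $2\int_0^1\varpi(\theta\rho)\,d\theta$. This is a modulus with that smoothness, and it lies between $\varpi$ and $2\varpi$.

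For constant $c$ we have
$$(|x-y|+\sqrt\tau)^2\le2\Lambda\tau(q+1)\le40\Lambda d\,r/c .$$
Hence (3) holds with
$$\omega(u)=4\varpi\big(\sqrt{40\Lambda d\,u/c}\big)+B\sqrt{u/(cd)} .$$
The left side of (2) equals
$$8d\int_0^{\sqrt{40\Lambda d/c}}\varpi(\rho)\,\frac{d\rho}\rho+2B\sqrt{d/c}.$$
Under the Dini condition this tends to $0$ as $c\to\infty$. For $\varpi(\rho)=(L\rho)^\gamma$ it is at most $\varepsilon$ with the $c$ of Theorem 1. Now apply Theorem 5, noting that $q_0\le|y_*-x_0|^2/T$. ∎

**Proof of Theorem 3.** Take $\omega(u)=\varepsilon\gamma u^{\gamma/2}/(2d)$, and let $r_1=\omega^{-1}(1)$. We look for $c$ in the form $h^{-2}$.

By definition, $\tau\le rh(\beta)^2$ and $\tau q\le20Drh(\beta)^2$. Also $\|Q_\tau\|\le C_T\tau$. Therefore
$$|\alpha-\beta|\le\varrho(\beta)h(\beta)\sqrt r,\qquad \varrho(\beta)=C_{T,d}\big(1+|y|+\|a(\beta)\|^{1/2}\big).$$
Consequently there is a positive continuous function $h_0$ such that $h\le h_0$ has the following effects. The ball of radius $\varrho(\beta)h(\beta)\sqrt{r_1}$ about $\beta$ in $[0,T]\times\mathbb R^{kd}$ lies in $E$. On this ball $\varrho$ varies by at most a factor $2$. The first two inequalities of (3) hold whenever $r<r_1$.

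The third inequality follows if, in addition, the space-time gradient of $h$ has norm at most $\varepsilon/(8\varrho\sqrt{r_1})$. Both requirements are met by $h=\sum_j\delta_j\chi_j$, where $(\chi_j)$ is a locally finite smooth partition of unity with compact supports and the $\delta_j>0$ are small enough.

Under polynomial growth, $\varrho$ and $1/h_0$ can be taken polynomially bounded. Then $h=\delta(1+|x|^2)^{-n}$ works for small $\delta$ and large $n$, and $\mathbb E\int_0^Tc(Z_t)\,dt<\infty$. Apply Theorem 5. ∎

## 3. The positive parametrix

On the set where $\omega<1$, define
$$w=\frac{\omega}{1-\omega},\qquad \bar w(r)=\frac1r\int_0^rw(u)\,du,\qquad J(r)=\int_0^rw(u)\,\frac{du}u .$$
With $\Theta=q+20D$ and $r=r(\alpha,\beta)$, put
$$\psi=\Theta\,\bar w(r)+20D\,J(r),\qquad \ell(\alpha,\beta)=g_{a(\beta)}(\alpha,\beta)\,e^{-\psi}\,\mathbf 1_{\{\omega(r)<1\}},\qquad \nu=\mathcal L\ell .$$
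Since $\mathcal L$ acts on $\alpha$, no derivative of $a$, $b$ or $c$ occurs in $\nu$. Formula (7) below computes it from queries at $\alpha$ and $\beta$.

**Lemma 6.** *For $\tau>0$, the kernel $\ell$ is $C^2$ in $\alpha$, with derivatives jointly continuous in $(\alpha,\beta)$. For $\alpha,\beta\in E$, and for both choices $A=a(\alpha)$ and $A=a(\beta)$,*
$$0\le\ell\le g_A\le2g_{\lambda A},\qquad 0\le\nu\le600k^4d\;\frac{\omega(c(\beta)\tau)}\tau\;g_{\lambda A}.\tag{4}$$

**Proof.** Below, $\omega$, $w$ and $J$ are evaluated at $r$.

*Step 1: derivatives of $q$.* Put $\eta=\frac12\sqrt\tau\,a(\beta)^{1/2}\nabla q$. By the scaling of $Q_\tau$, we have $\nabla^2q=2\kappa\,a(\beta)^{-1}/\tau$ for a constant $\kappa$. The backward equation for $g_{a(\beta)}$ then reads
$$\tau Yq=D-\kappa d+|\eta|^2 .$$
At a zero of $q$, which is a minimum, both $Yq$ and $\eta$ vanish. So $\kappa=k^2$. Minimising the nonnegative quadratic $q$ over $x^1$ gives $q-|\eta|^2/k^2\ge0$. Thus
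$$\tau Yq=|\eta|^2,\qquad \tau\nabla^2q=2k^2a(\beta)^{-1},\qquad |\eta|^2\le k^2q.\tag{5}$$

*Step 2: derivatives of $\psi$.* Concavity gives $r\omega'\le\omega$, and hence $0\le rw'\le w(1+w)$. Integrating $w'/(1+w)\le w/r$ gives $1+w\le e^J$.

Regard $\psi$ as a function of $(\tau,q)$. Then
$$\psi_q=w\Big(1+\frac{20D}\Theta\Big),\qquad \tau\psi_\tau=\Theta(w-\bar w)+20Dw,$$
$$\psi_{qq}=\frac{rw'}\Theta\Big(1+\frac{20D}\Theta\Big)-\frac{20Dw}{\Theta^2}.$$
Set $P=1+2\psi_q$. Using $(1+w)\omega=w$, we obtain
$$2w\le P-1\le4w,\quad P\omega\le4w,\quad 20Dw\le\tau\psi_\tau\le2\Theta w,\quad |\psi_{qq}|\le\frac{2w(1+w)}\Theta.\tag{6}$$

Locally uniformly in $\tau>0$, the first two derivatives of $\psi$ in $\alpha$ are $O((1+w)^2)$, while $e^{-\psi}\le(1+w)^{-20}$. So $\ell$ and its first two derivatives tend to zero as $\omega(r)\uparrow1$. This proves the regularity claim. It remains to prove (4) where $\omega(r)<1$.

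*Step 3: positivity.* The chain rule and (5) give
$$\frac{\tau\nu}\ell=\tau\psi_\tau+S_1+S_2+S_3,\tag{7}$$
where
$$S_1=\tfrac12\big(D-Pk^2\operatorname{tr}\hat a\big),\qquad S_2=\tfrac12\big[(P^2-4\psi_{qq})\,\eta^\top\hat a\eta-P|\eta|^2\big],\qquad S_3=-P\sqrt\tau\,\hat b\cdot\eta .$$

By (3) and (6), $P\|\hat a-I\|\le w$. Therefore
$$wI\preceq P\hat a-I\preceq5wI .$$
This gives $-\frac52Dw\le S_1\le0$. Since $\Theta\ge20$, $\|\hat a\|\le5/4$ and $1+w\le P$, we also have $|4\psi_{qq}\,\eta^\top\hat a\eta|\le\frac12Pw|\eta|^2$. Hence
$$\tfrac14Pw|\eta|^2\le S_2\le\tfrac{11}4Pw|\eta|^2 .$$
By Young's inequality, (3) and (6),
$$|S_3|\le\tfrac14Pw|\eta|^2+P\tau|\hat b|^2/w\le\tfrac14Pw|\eta|^2+4Dw .$$
Adding these bounds,
$$0\le\big(20-\tfrac52-4\big)Dw\le\frac{\tau\nu}\ell\le2\Theta w+4Dw+3Pw|\eta|^2\le15k^2\Theta\,w(1+w).\tag{8}$$

*Step 4: Gaussian bounds.* By (3),
$$g_{a(\beta)}/g_{a(\alpha)}\le\exp(D\omega/8+q\omega/6)\le e^{\Theta\omega/2}.$$
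Concavity of $\omega$ gives $\bar w\ge\omega/2$, so $\psi-2J\ge\Theta\omega/2$. Hence $\ell e^{2J}\le g_A$ for both choices of $A$.

Next, $w(1+w)=\omega(1+w)^2\le\omega e^{2J}$, and $\omega(r)\le(1+\frac q{20D})\,\omega(c(\beta)\tau)$. So (8) yields
$$\nu\le300k^2D\,\frac{\omega(c(\beta)\tau)}\tau\Big(1+\frac q{20D}\Big)^2g_A .$$
Since $q\le\frac54q_A$, the squared factor is at most $e^{q_A/(4D)}$. Finally, for any positive definite $A$,
$$\frac{g_{\lambda A}}{g_A}=\lambda^{-kd/2}\exp\frac{q_A}{2(D+1)}\ge\tfrac12e^{q_A/(4D)} .$$
This proves (4). ∎

We also need a version for the process killed at rate $c$. Define
$$V=e^{-(1+\varepsilon)c(\beta)\tau}\ell,$$
$$N=(\mathcal L-c(\alpha))V=e^{-(1+\varepsilon)c(\beta)\tau}\Big[\nu+\big((1+\varepsilon)c(\beta)-c(\alpha)\big)\ell\Big].$$
By (3) and (4), $N\ge0$. All four kernels are set to zero unless $\alpha,\beta\in E$ and $s<t$. Products of kernels mean $(KK')(\alpha,\beta)=\int_EK(\alpha,\zeta)K'(\zeta,\beta)\,d\zeta$.

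**Lemma 7.** *Let $(K,K',\mathfrak c)$ be either $(\ell,\nu,0)$ or $(V,N,c)$, and put $e_u=\exp(-\int_s^u\mathfrak c(Z_v)\,dv)$. For Borel $F\ge0$,*
$$\mathbb E_\alpha[e_tF(X_t)]=\int_O\Big[K(\alpha,(t,y))+\mathbb E_\alpha\int_s^te_uK'(Z_u,(t,y))\,du\Big]F(y)\,dy .$$

**Proof.** It suffices to treat $0\le F\in C_c(O)$. Let $\hat F(\zeta)=\int K(\zeta,(t,y))F(y)\,dy$. By Lemma 6, $\hat F$ is $C^2$ before time $t$, and $0\le\hat F\le\|F\|_\infty$. Also $(\mathcal L-\mathfrak c)\hat F=\int K'F\,dy\ge0$.

Apply Itô's formula, and remove the localisation by bounded and monotone convergence. For $t'<t$ this gives
$$\mathbb E_\alpha[e_{t'}\hat F(Z_{t'})]=\hat F(\alpha)+\mathbb E_\alpha\int_s^{t'}e_u\int K'(Z_u,(t,y))F(y)\,dy\,du .$$

It remains to show that $\hat F(\zeta)\to F(z)$ as $\zeta\to(t,z)$, for $z\in O$. Write $\hat F(\zeta)$ as the integral of $FK/g_{a(\zeta)}$ against the Gaussian density $g_{a(\zeta)}(\zeta,(t,\cdot))$, and express $y$ through a standard normal vector $\xi$. For fixed $\xi$ we have $y\to z$, $q\to|\xi|^2$, $r\to0$ and $\psi\to0$. So $K/g_{a(\zeta)}\to1$. This ratio is at most $1$, so dominated convergence applies. Now let $t'\uparrow t$. ∎

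## 4. Sampling the diffusion

Run a Poisson clock of intensity $c(Z_t)$ along the path. A *step* from $\alpha$ samples $Z_{S\wedge T}$, where $S$ is the first ring. Call its law $\mu_\alpha$. We show that a step costs $O(1)$ queries.

### Envelopes

Let $f$ be the probability density on $(0,\infty)$ proportional to
$$\Big(1+\frac{d\,\omega(u)}{\varepsilon u}\Big)(1+u)^{-2}.$$
By (2), the normalising constant lies in $[1,3]$. The density $f$ is nonincreasing and satisfies $f(u/2)\le8f(u)$. Since $e^{-u}\le2(1+u)^{-2}$,
$$e^{-u}\Big(1+\frac{d\,\omega(u)}{\varepsilon u}\Big)\le6f(u).\tag{9}$$

With $R=T-s$, define
$$f_\alpha(\tau)=c(\alpha)f(c(\alpha)\tau),\qquad \pi_\alpha(\tau)=\tfrac12f_\alpha(\tau)+\tfrac12f_\alpha(R-\tau)\quad(0<\tau<R),$$
$$\varphi(\alpha)=c(\alpha)+f_\alpha(R),\qquad \bar g(\alpha,\beta)=g_{\lambda a(\alpha)}(\alpha,\beta).$$
Here $\pi_\alpha$ is a subprobability density, and $\bar g$ is a driftless Euler step with slightly inflated covariance.

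Wherever $V$ or $N$ is nonzero, (3) holds. There we have
$$\tfrac12c(\alpha)\le c(\beta)\le2c(\alpha),\qquad 0\le(1+\varepsilon)c(\beta)-c(\alpha)\le4\varepsilon c(\alpha).$$
It follows that $f_\beta\le16f_\alpha$. By (4) and (9),
$$V\le2e^{-c(\alpha)\tau}\bar g,\qquad N\le7200k^4\varepsilon f_\alpha(\tau)\bar g\le10^{-3}f_\alpha(\tau)\bar g.\tag{10}$$

For $t<T$ we have $\varphi(\beta)\le2c(\alpha)+16f_\alpha(R-\tau)$. One of $\tau$ and $R-\tau$ is at least $R/2$, so
$$f_\alpha(\tau)f_\alpha(R-\tau)\le16f_\alpha(R)\,\pi_\alpha(\tau).$$
Combining these inequalities with (9) and (10) gives
$$\begin{aligned}
V\varphi(\beta)&\le64\,\pi_\alpha(\tau)\bar g, & N\varphi(\beta)&\le\tfrac13\varphi(\alpha)\pi_\alpha(\tau)\bar g &&(t<T),\\
V&\le64\,\bar g, & N&\le\tfrac13\varphi(\alpha)\bar g &&(t=T).
\end{aligned}\tag{11}$$

### A positive series for the step

Let $G$ be the expected occupation measure of $Z$ on the time interval $[s,S\wedge T)$. Integrating Lemma 7 over $t$ gives $G=V(\alpha,\cdot)+GN$.

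We have $\int c\,dG=\mathbb P_\alpha(S<T)\le1$. By (10), $\int N(\zeta,\beta)c(\beta)\,d\beta\le c(\zeta)/2$. So the remainder $GN^n$ gives $c$ mass at most $2^{-n}$, and $G=\sum_{n\ge0}(VN^n)(\alpha,\cdot)$.

Before time $T$, the law $\mu_\alpha$ equals $c\,G$. At time $T$ it has density $V+GN$, by Lemma 7 again. Therefore
$$\mu_\alpha(d\beta)=\sum_{n\ge0}(VN^n)(\alpha,\beta)\,\big[c(\beta)\mathbf 1_{\{t<T\}}\,dt+\delta_T(dt)\big]\,dy.\tag{12}$$

### The algorithm

A *trial* starts at the given point $\alpha$, with $K=V$ and $\Phi=192$. It repeats the following move.

1. Choose uniformly one of the labels *finish*, *ring* and *continue*.
2. For *finish*, set $\tau=T-s$. Otherwise draw $\tau$ from $\pi_\alpha$, aborting with the missing probability.
3. Draw $y$ from $\bar g(\alpha,(s+\tau,\cdot))$, and put $\beta=(s+\tau,y)$. Abort if $y\notin O$.
4. Set $\rho=1$ for *finish*, $\rho=c(\beta)/\pi_\alpha(\tau)$ for *ring*, and $\rho=\varphi(\beta)/\pi_\alpha(\tau)$ for *continue*. Survive with probability
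$$\frac{3\rho\,K(\alpha,\beta)}{\Phi\,\bar g(\alpha,\beta)},$$
and otherwise abort.
5. For *finish* or *ring*, output $\beta$. For *continue*, replace $(\alpha,K,\Phi)$ by $(\beta,N,\varphi(\beta))$.

**Proof of Theorem 5(a).** By (11) and $c\le\varphi$, the survival probability is at most one. The three kinds of surviving move have subdensities $K/\Phi$, $Kc(\beta)/\Phi$ and $K\varphi(\beta)/\Phi$. The factors $\varphi$ telescope along a trial. By (12), the output of a trial therefore has subprobability law $\mu_\alpha/192$. Repeating independent trials until one succeeds samples $\mu_\alpha$ exactly.

The number of trials is geometric with mean $192$. Each move ends its trial with probability at least $2/3$. So the number of queries in a step has an exponential tail, uniformly in the starting point.

Now perform successive steps, with $T$ replaced by the next requested time. By the strong Markov property and the memorylessness of the clock, the outputs have the law of $Z$ at the rings and at the requested times. The number of rings is almost surely finite, because the path is continuous and stays in $O$. Its mean is $\mathbb E\int_0^Tc(Z_t)\,dt$. The conditional expected cost of each step is bounded, which proves the expectation bound.

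For constant $c$, the number of rings is Poisson with mean $cT$. The tail bound follows from Chernoff's inequality, applied to this number and to the total cost of the first $\lceil C(m+cT+z)\rceil$ steps. ∎

## 5. Sampling bridges

### The transition density

Define
$$p(\alpha,\beta)=\ell(\alpha,\beta)+\mathbb E_\alpha\int_s^t\nu(Z_u,\beta)\,du .$$
By Lemma 7, this is a transition density of $X$. Hence $p=\ell+p\nu$ at every point.

For $s<u<t$, Itô's formula gives $\mathbb E_\alpha\ell(Z_u,\beta)=\ell(\alpha,\beta)+\mathbb E_\alpha\int_s^u\nu(Z_v,\beta)\,dv$. With the Markov property, this yields the Chapman–Kolmogorov equation $p(\alpha,\beta)=\mathbb E_\alpha p(Z_u,\beta)$ at every point.

Write $a_*=a(\beta_*)$, $c_*=c(\beta_*)$ and $f_*=f_{\beta_*}$. Put $\Delta=\min(T,1/c_*)$ and $s_0=T-\Delta$. Define
$$U=\{\zeta\in[s_0,T]\times O:\ \lambda^{-1}a_*\preceq a(\zeta)\preceq\lambda a_*,\ c(\zeta)\le2c_*\},\qquad \Gamma=g_{\lambda^2a_*}.$$
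The set $U$ is a neighbourhood of $\beta_*$ in $[s_0,T]\times O$, and $U^c$ denotes its complement in that set. Membership in $U$ costs one query.

For $\beta\in U$ we have $g_{\lambda a(\beta)}\le\lambda^{kd}\Gamma\le3\Gamma$. If also $s\ge s_0$, then $c_*\tau\le1$, and so $d\,\omega(c(\beta)\tau)/\tau\le24\varepsilon f_*(\tau)$. Thus (4) gives
$$\ell(\alpha,\beta)\le6\,\Gamma(\alpha,\beta),\qquad \nu(\alpha,\beta)\le\tfrac13f_*(\tau)\,\Gamma(\alpha,\beta)\qquad(\beta\in U,\ s\ge s_0).\tag{13}$$
The point $\alpha$ need not lie in $U$.

**Lemma 8.** *For $s\ge s_0$ and every $\beta\in U$ later than $\alpha$,*
$$p(\alpha,\beta)=\sum_{n\ge0}\big[(\ell+p\mathbf 1_{U^c}\nu)(\mathbf 1_U\nu)^n\big](\alpha,\beta),\tag{14}$$
*where the indicators restrict the intermediate points. Moreover, $p$ is finite and continuous in the terminal state.*

**Proof.** Iterate the identity $p=\ell+p\mathbf 1_{U^c}\nu+p\mathbf 1_U\nu$. By (13), the remainder $p(\mathbf 1_U\nu)^n$ has integral at most $3^{-n}$ over each time section of $U$. So (14) holds almost everywhere on each section. Substituting it into the last term of the identity gives (14) everywhere on $U$.

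By (13), (14) and the Chapman–Kolmogorov equation for $\Gamma$,
$$p(\alpha,\beta)\le9\,\Gamma(\alpha,\beta)+\tfrac12\sup_{\zeta\in U^c}\Gamma(\zeta,\beta).$$
For fixed $s\in[s_0,T)$, this is bounded for $\beta$ near $\beta_*$, uniformly in $x$. The Chapman–Kolmogorov equation extends the bound to $s<s_0$.

Now split the integral $(p\nu)(\alpha,(T,y))$ at time $T-h$. The earlier part is continuous in $y$ by dominated convergence. In the later part, $p(\alpha,\cdot)$ is bounded near $\beta_*$, the kernel $\Gamma(\cdot,(T,y))$ is bounded away from $\beta_*$, and each integrates to one over the intermediate state. So the later part is $O(\int_0^hf_*)$, uniformly for $y$ near $y_*$. Letting $h\downarrow0$ proves continuity at $y_*$. The terminal point was arbitrary. ∎

### An explicit envelope

If $r(\zeta,\beta_*)\le2$, then $\omega(r)\le2\varepsilon/d$, and (3) gives the two conditions on $a(\zeta)$ and $c(\zeta)$ that define $U$. So a point $\zeta\in U^c$ at time $T-\tau<T$ has $r>2$. Since $c_*\tau\le1$, this implies $q\ge20D/(c_*\tau)$.

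Let $\Gamma_0=\max_{x\in\mathbb R^{kd}}\Gamma((s_0,x),\beta_*)$. For such $\zeta$,
$$\Gamma(\zeta,\beta_*)\le\Gamma_0\Big(\frac\Delta\tau\Big)^{D/2}\exp\Big(-\frac{10D}{\lambda^2c_*\tau}\Big)\le\Gamma_0\exp\Big(-\frac{10D}{\lambda^2c_*\Delta}\Big)=:\delta,\tag{15}$$
because the middle expression increases with $\tau$ on $(0,1/c_*]$.

Put $H(\alpha)=\Gamma(\alpha,\beta_*)+\delta$. We claim that
$$\mathbb E_\alpha H(Z_u)\le9H(\alpha)\qquad(s_0\le s\le u<T).\tag{16}$$
Indeed, let $u>s$. The event $Z_u\notin U$ contributes at most $\delta$ to $\mathbb E_\alpha\Gamma(Z_u,\beta_*)$. By (13)–(15), the event $Z_u\in U$ contributes at most $9\Gamma(\alpha,\beta_*)+\delta/2$. This proves (16).

**Lemma 9.** *Let $s_0\le s<t_1<T$. There is a trial that either aborts or outputs a point $z$, with subdensity*
$$\frac{p(\alpha,(t_1,z))\;p((t_1,z),\beta_*)}{324\,H(\alpha)} .$$
*Its expected number of queries is at most $C\big(1+\mathbb E_\alpha\int_s^Tc(Z_u)\,du\big)$.*

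**Proof.** Expand the second factor by (14). In the terms that begin with $\ell$, and where $(t_1,z)\in U$, expand the first factor too.

The result is a sum of integrals over chains $\zeta_0=\beta_*,\zeta_1,\dots,\zeta_n$ running backwards in time, with $n\ge1$ and $\zeta_1,\dots,\zeta_{n-1}\in U$. Link $i$ has weight $K_i(\zeta_i,\zeta_{i-1})$, where $K_i\in\{\nu,\ell\}$. The first $\ell$-link, if there is one, ends at $(t_1,z)$. There are two kinds of chain.

- A *closed* chain ends with its second $\ell$-link, at $\zeta_n=\alpha$.
- An *open* chain has at most one $\ell$-link and ends at $\zeta_n\in U^c$. If it has an $\ell$-link, it carries the extra factor $p(\alpha,\zeta_n)$. Otherwise it carries the extra factor $p(\alpha,(t_1,z))\,p((t_1,z),\zeta_n)$.

The trial proposes such a chain as follows.

1. Start at time $T$, with marked times $t_1$ and then $s$. Repeatedly choose uniformly among $\nu$, $\ell$ and *stop*. For $\nu$, move back by a time $\tau_i\sim f_*$, aborting if this reaches or passes the next marked time. For $\ell$, move back to the next marked time. End at *stop* (open) or at the second $\ell$ (closed). Abort if there is no link.
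2. For a closed chain, set $\zeta_n=\alpha$. For an open chain, use Theorem 5(a) to sample $\zeta_n$ from the diffusion started at $\alpha$. If there is no $\ell$-link, sample it jointly with $z=X_{t_1}$. Abort an open chain if $\zeta_n\in U$.
3. Sample the intermediate points from the Gaussian bridge with transition density $\Gamma$ from $\zeta_n$ to $\beta_*$. Abort unless they all lie in $U$.
4. Put $f_i=f_*(\tau_i)$ for $\nu$-links and $f_i=1$ for $\ell$-links. Output $z$ with probability
$$\frac{3^{\mathbf 1\{\text{open}\}}\,\Gamma(\zeta_n,\beta_*)}{324\,H(\alpha)}\prod_{i=1}^n\frac{3K_i(\zeta_i,\zeta_{i-1})}{f_i\,\Gamma(\zeta_i,\zeta_{i-1})},$$
and otherwise abort.

By (13), each $\nu$-factor in the product is at most $1$, and each $\ell$-factor is at most $18$. By (15), $\Gamma(\zeta_n,\beta_*)\le H(\alpha)$ for both kinds of chain. So the expression in step 4 is a probability.

The proposal density of a chain is
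$$3^{-n-\mathbf 1\{\text{open}\}}\;\frac{\prod_if_i\,\Gamma(\zeta_i,\zeta_{i-1})}{\Gamma(\zeta_n,\beta_*)},$$
multiplied by the extra factor if the chain is open. Its product with the acceptance probability is the chain's weight divided by $324H(\alpha)$. Summing over chains gives the stated subdensity.

Finally, $n$ has a geometric tail, and the forward sampler is called at most once, for at most two times. ∎

**Proof of Theorem 5(b).** Write $p_0=p(\alpha_0,\beta_*)>0$. The sampler has two stages.

*Stage 1, omitted if $s_0=0$.* Sample the unconditioned process at $s_0$ and at the requested times before it. Run one trial of Lemma 9 from $Z_{s_0}$, with any $t_1$. Also toss an independent coin with success probability $H(Z_{s_0})/(2\Gamma_0)\le1$. Accept the sampled values if both succeed, and otherwise start again.

The conditional acceptance probability is $p(Z_{s_0},\beta_*)/(648\Gamma_0)$. So the accepted values have the bridge law, and the expected number of attempts is $648\Gamma_0/p_0$.

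*Stage 2.* Sample the remaining requested times in order. At each one, repeat the trial of Lemma 9 from the current point until it succeeds. By the Chapman–Kolmogorov equation, this gives the joint bridge law.

Under the bridge law, the current point $Z_u$ has density $p(Z_u,\beta_*)/p_0$ with respect to its unconditioned law. From that point the expected number of trials is $324H(Z_u)/p(Z_u,\beta_*)$. By (16), the expected number of trials for each requested time is therefore at most
$$\frac{324\,\mathbb E_{\alpha_0}H(Z_u)}{p_0}\le\frac{2916\,\mathbb E_{\alpha_0}H(Z_{s_0})}{p_0}<\infty.\tag{17}$$
This proves almost sure termination.

By Wald's identity and Lemma 9, the expected cost of these trials is at most
$$\frac C{p_0}\,\mathbb E_{\alpha_0}\Big[H(Z_u)\Big(1+\int_u^Tc(Z_v)\,dv\Big)\Big].$$
For each fixed $u<T$, the function $H(u,\cdot)$ is bounded. So both stages have finite expected cost when $\mathbb E\int_0^Tc(Z_t)\,dt<\infty$. ∎

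**Proof of Theorem 5(c).** The condition $r(\alpha_0,\beta_*)\le1$ gives $s_0=0$ and $q_0\le20D/(cT)$. Hence $\delta\le\Gamma(\alpha_0,\beta_*)$, and
$$H(\alpha_0)\le2\Gamma(\alpha_0,\beta_*)\le2e^{q_0/D}g_{a_*}(\alpha_0,\beta_*).$$
For $r\le1$, both $\bar w(r)$ and $J(r)$ are at most $2\varepsilon/d$. Therefore
$$p_0\ge\ell(\alpha_0,\beta_*)\ge e^{-C(1+q_0/d)}g_{a_*}(\alpha_0,\beta_*).$$
It follows that $H(\alpha_0)/p_0\le Ce^{Cq_0/d}$. Each trial costs at most $C$ expected queries because $cT\le1$. The cost bound now follows from (17).

For the density estimator, run one trial from $\alpha_0$ and return $324H(\alpha_0)$ times the indicator of success. Its mean is $p_0$, and its relative variance is at most $324H(\alpha_0)/p_0$. ∎

## 6. Lower bounds

Both proofs allow unlimited computation between queries.

### Necessity in Theorem 2

Suppose the Dini integral diverges, so that $\sum_j\varpi(2^{-j})=\infty$. It suffices to perturb one coordinate, so take $d=1$, $b=0$ and $x_0=0$.

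Fix a nonzero smooth function $\chi$ with values in $[0,1]$ and support in $(1/4,1)$. For $\rho=2^{-j}$ with $j$ large, put
$$a_j(t,x)=2+\epsilon_j\,\chi\Big(\frac{T-t}{\rho^2}\Big)\cos\frac x\rho,\qquad \epsilon_j=\frac{\varpi(\rho)}{C_\chi}\le1 .$$
At parabolic distance $z$, the function $a_j$ varies by at most $C_\chi\epsilon_j\min(1,z/\rho)$, for a suitable constant $C_\chi$. By concavity this is at most $\varpi(z)$. So $a_j$ belongs to the class, as does $a_0\equiv2$.

Apply Itô's formula to $e^{-(T-t)/\rho^2}\cos(x/\rho)$, which solves the backward equation for $a_0$. This gives
$$\mathbb E_0\cos\frac{X_T}\rho-\mathbb E_j\cos\frac{X_T}\rho=\frac{\epsilon_j}{2\rho^2}\int_0^T\chi\Big(\frac{T-t}{\rho^2}\Big)e^{-(T-t)/\rho^2}\;\mathbb E_j\cos^2\frac{X_t}\rho\,dt .$$

The function $v(t)=\mathbb E_j\cos(2X_t/\rho)$ satisfies $v(0)=1$. Since $|a_j-2|\le1$, it also satisfies $v'\ge-4\rho^{-2}(v+\frac12)$. Thus $v\ge-\frac12$, that is, $\mathbb E_j\cos^2(X_t/\rho)\ge\frac14$. It follows that the laws of $X_T$ under $a_0$ and $a_j$ are at total variation distance at least $c_0\varpi(2^{-j})$, with $c_0>0$ independent of $j$.

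Run an exact algorithm on $a_0$ and on $a_j$ with the same randomness. The outputs agree unless the run on $a_0$ makes a query in the slab $4^{-j-1}<T-t<4^{-j}$. So that run queries this slab with probability at least $c_0\varpi(2^{-j})$. The slabs are disjoint, and these probabilities have infinite sum. The expected number of queries on $a_0$ is therefore infinite. ∎

### Proof of Theorem 4

Write $x=(x^0,x')\in\mathbb R\times\mathbb R^d$. Choose a smooth $1$-Lipschitz function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[3,\infty)$. For a unit vector $\theta\in\mathbb R^d$, and with $B^2=5000d$, let
$$b_\theta(x)=B\,\chi\big(\theta\cdot x'-|x'|/2\big)\,e_0 .$$
This drift is smooth and vanishes outside the cone $\mathcal K_\theta=\{x:\theta\cdot x'>|x'|/2\}$.

We consider the bridge from $0$ to $3Be_0$ on $[0,3]$. The scaling $X_t\mapsto BX_{t/B^2}$ turns it into the bridge in the theorem, with a $1$-Lipschitz drift bounded by $1$.

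*The bridge visits the cone.* Put $\mathcal T=\int_0^3\chi(\theta\cdot X'_t-|X'_t|/2)\,dt$. Without conditioning, $X'$ is a Brownian motion and $X_3^0=W_3^0+B\mathcal T$. Under the bridge law, $X'$ is therefore a Brownian bridge from $0$ to $0$, reweighted by
$$\exp\big(-B^2(3-\mathcal T)^2/6\big).$$

By Doob's inequality, the unweighted bridge satisfies $\mathbb E\sup_t|X'_t|^2\le48d$. So it stays within $R=10\sqrt d$ of the origin with probability at least $1/2$.

Consider the path $4R\theta\min(t,1,3-t)$, whose squared Cameron–Martin norm is $3200d$. By the Cameron–Martin formula and symmetry, the unweighted bridge stays within $R$ of this path with probability at least $\frac12e^{-1600d}$. On that event, $\theta\cdot X'_t-|X'_t|/2\ge R/2\ge3$ for $t\in[1,2]$, so $\mathcal T\ge1$.

After reweighting,
$$\mathbb P(\mathcal T<1/2)\le2\exp\big(1600d-3B^2/8\big)\le1/2 .$$
Hence $\mathbb E\,\mathcal T\ge1/4$. So at some time $t_1\in(0,3)$ the bridge lies in $\mathcal K_\theta$ with probability at least $1/12$. By rotational symmetry, $t_1$ can be chosen independently of $\theta$.

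*The cone is hard to find.* Suppose the algorithm makes at most $n$ expected queries for every $\theta$. By Markov's inequality, it stops within $60n$ queries and outputs a point of $\mathcal K_\theta$ with probability at least
$$\tfrac1{12}-\tfrac1{20}-\tfrac1{60}=\tfrac1{60}.$$

Choose $\theta$ uniformly, and compare with the run on zero drift that uses the same randomness. The two runs agree until the first query in $\mathcal K_\theta$. So, with probability at least $1/60$, the cone contains one of the first $60n$ query points of the zero-drift run or its output.

These points are independent of $\theta$. By the spherical cap bound [12, Lemma 2.2], each lies in $\mathcal K_\theta$ with probability at most $e^{-d/8}$. Thus $(60n+1)e^{-d/8}\ge1/60$, which is the claimed bound. ∎

## 7. Limitations

As in [7], we sample finite-dimensional distributions. The absolute constants are very conservative, and we make no claim of practical efficiency. We do not know whether the exponent $3$ in the Lipschitz bound is optimal. The necessity of Dini continuity is proved using time-dependent coefficients. For long bridges in fixed dimension with bounded $C^1$ coefficients, the algorithm of [7] has a better worst-case dependence on $T$ than our Stage 1.

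## References

1. M. Schauer, F. van der Meulen, H. van Zanten. Guided proposals for simulating multi-dimensional diffusion bridges. *Bernoulli* 23 (2017).
2. B. Delyon, Y. Hu. Simulation of conditioned diffusion and application to parameter estimation. *Stochastic Process. Appl.* 116 (2006).
3. J. Bierkens, F. van der Meulen, M. Schauer. Simulation of elliptic and hypo-elliptic conditional diffusions. *Adv. Appl. Probab.* 52 (2020).
4. A. Beskos, G. O. Roberts. Exact simulation of diffusions. *Ann. Appl. Probab.* 15 (2005).
5. F. Chen, S. Chewi, A. Rakhlin, M. S. Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022 (2026).
6. J. Blanchet, F. Zhang. Exact simulation for multivariate Itô diffusions. *Adv. Appl. Probab.* 52 (2020).
7. J. Blanchet, J. Jin, H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330 (2026).
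8. V. Bally, A. Kohatsu-Higa. A probabilistic interpretation of the parametrix method. *Ann. Appl. Probab.* 25 (2015).
9. S. M. Ermakov, V. V. Nekrutkin, A. S. Sipin. *Random Processes for Classical Equations of Mathematical Physics.* Kluwer, 1989.
10. R. F. Bass, E. Perkins. A new technique for proving uniqueness for martingale problems. *Astérisque* 327 (2009).
11. S. Gupta, A. Jalal, A. Parulekar, E. Price, Z. Xun. Diffusion posterior sampling is computationally intractable. arXiv:2402.12727 (2024).
12. K. Ball. An elementary introduction to modern convex geometry. In *Flavors of Geometry*, MSRI Publ. 31, 1997.
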